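\documentclass[letterpaper]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Deterministic approximate counting in planar ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the partition function of any ferromagnetic two-spin system on a planar graph with $n$ vertices in time $\exp(O(n^{3/7}\log^2 n))$, improving on the $2^{O(\sqrt n)}$ of the separator method. The temperature, the local fields, and the degrees are unrestricted; in particular, the algorithm approximately counts independent sets in planar bipartite graphs. The main structural step shows that the partition function of a planar ferromagnet with prescribed boundary spins factorizes, up to a polynomial factor, along some balanced chord.
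\end{abstract}

\tableofcontents

\section{Introduction}

Planar spin systems have been a testing ground for counting algorithms ever since Kasteleyn \cite{Kas} and Fisher \cite{Fis} reduced the Ising model without a magnetic field to a Pfaffian. Their solution is fragile: once a field is switched on, computing the partition function becomes \#P-hard, see \cite[Section 1.1]{GJM}. What survives is the method of Lipton and Tarjan \cite{LT}, in which one cuts the graph along $O(\sqrt n)$ vertices, sums over the spins on the cut, and recurses. It takes time $2^{O(\sqrt n)}$, as does the transfer matrix on a square with $n$ sites.

For general interactions the exponent $1/2$ is believed to be optimal even if we settle for an approximate answer, because a good approximation reveals the ground state energy. This obstruction is absent for ferromagnets, whose ground states are minimum cuts. In this paper we ask whether a deterministic algorithm can beat the separator method for all planar ferromagnets.

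\begin{definition}\label{Def_ferro}
A \emph{ferromagnet} on a finite simple graph $G=(V,E)$ consists of vertex weights $\lambda_v:\{0,1\}\to(0,\infty)$ and edge weights $\psi_e:\{0,1\}^2\to[0,\infty)$ such that
\begin{equation}\label{eq_ferro}
\psi_e(0,0)\,\psi_e(1,1)>0,\qquad \psi_e(0,0)\,\psi_e(1,1)\ge \psi_e(0,1)\,\psi_e(1,0).
\end{equation}
Its \emph{partition function} is
$$
Z=\sum_{\sigma\in\{0,1\}^V} w(\sigma),\qquad w(\sigma)=\prod_{v\in V}\lambda_v(\sigma_v)\prod_{e=uv\in E}\psi_e(\sigma_u,\sigma_v).
$$
The ferromagnet is \emph{positive} if no $\psi_e$ takes the value $0$.
\end{definition}

Let us illustrate the definition on independent sets of a bipartite graph. Give spin $1$ to the occupied vertices of the first part and to the vacant vertices of the second part. Each edge then forbids one of the two pairs of unequal spins, so the number of independent sets is the partition function of a ferromagnet. Approximating this number is the problem \#BIS of \cite{DGGJ}. On general graphs it is equivalent to approximating the ferromagnetic Ising partition function with local fields of both signs \cite{GJ}.

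\bigskip

Deterministic polynomial-time approximation schemes are known in several ranges of the parameters. They cover high temperature or strong spatial mixing \cite{Wei,YZ13,YZ26}, a nonzero uniform field on graphs of bounded degree \cite{LSS}, and low temperature on lattices \cite{HPR}. For a range of planar two-spin models, Goldberg, Jerrum, and McQuillan \cite{GJM} approximate $\log Z$, which determines $Z$ within $e^{\delta n}$ for any fixed $\delta>0$. They also show that approximating $Z$ itself is hard for the hard-core model on non-bipartite planar graphs; see \cite{GZ} for more recent work on planar systems. Randomized algorithms reach further. Jerrum and Sinclair \cite{JS} treat the Ising model with fields of one sign in polynomial time, and Liu and Yin \cite{LY} recently approximated \#BIS on all bipartite graphs in time $\exp(\widetilde O(n^{1/3}))$. Without randomness and without restrictions on the parameters, we know of no earlier algorithm for planar graphs that is faster than the exact one.

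Our main result, Theorem \ref{Theorem_general}, lowers the exponent from $1/2$ to $3/7$. The same running time allows a relative error as small as $\exp(-n^{3/7})$. The algorithm is slower than that of \cite{LY}; the point is that it uses no random bits.

The proof has two parts. In the first we compare two independent configurations in a disc, one with given boundary spins and one with constant boundary spins. Since clusters of equal spins cannot cross, some balanced chord is traversed by at most one cluster, and on one side of this chord the two configurations can be exchanged. This yields an approximate factorization of the partition function. Exchanges of this kind go back to disagreement percolation \cite{vdB} and cluster swapping \cite{She}. By factorizing many discs repeatedly, we replace the ferromagnet by planar models with separators much smaller than $\sqrt n$, at the price of a factor $\exp(O(n^{3/7}\log n))$.

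The second part removes this factor. With randomness one could do so by sampling, as in \cite{SJ}. Instead, we write the correction as the expectation of a product of bounded local functions, and evaluate it by sweeping across the graph with a short list of partial configurations. The list is thinned by the greedy form \cite{Jon,Bar} of Maurey's method \cite{Pis}, which has been used in particle filters under the name of kernel herding \cite{LLB}. Thinning requires inner products between partial configurations. Planarity makes each of them an expectation of the same type with far fewer factors, so they can be found recursively.

\bigskip

We do not obtain a polynomial-time algorithm, and we have no reason to think that $3/7$ is optimal. It would also be interesting to treat the planar Potts model, for which our factorization for fixed boundary spins is not available.

\subsection*{Notations}

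For $b\in\{0,1\}^T$ and $I\subset T$ we write $b_I$ for the restriction of $b$ to $I$. For $c\in\{0,1\}$ we write $c_I$ for the constant assignment $c$ on $I$. Logarithms are in base $2$, and the constants in $O(\cdot)$ are absolute unless stated otherwise. An \emph{$\eps$-approximation} of $Z>0$ is a rational number in $[e^{-\eps}Z,e^{\eps}Z]$. Running times count bit operations.

\section{Setup and main results}

\subsection{Ferromagnets and boundary functions}

Order $\{0,1\}^V$ coordinatewise. A nonnegative function $w$ on this set is \emph{log-supermodular} if $w(\sigma\vee\sigma')\,w(\sigma\wedge\sigma')\ge w(\sigma)\,w(\sigma')$ for all $\sigma,\sigma'$. By \eqref{eq_ferro}, the weight of a ferromagnet has this property. We use two classical consequences of it.

\begin{lemma}[\cite{AD,FKG}]\label{Lemma_FKG}
Let $w$ be a positive log-supermodular function on $\{0,1\}^V$.
\begin{enumerate}
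\item The sum of $w$ over some of the coordinates is a log-supermodular function of the remaining ones.
\item Let $\mu$ be the probability measure proportional to $w$. For every increasing function $h$ and every $D\subset V$ we have $\E_\mu[h\mid \sigma_D=0_D]\le \E_\mu[h]$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{Def_boundary}
Take a positive ferromagnet on a graph drawn without crossings in a closed disc. Suppose that the drawing meets the boundary circle exactly in a set $T$ of vertices, called \emph{terminals}, which are listed in their order along the circle. Suppose also that each terminal has vertex weight $1$ and a single neighbor, which is an interior vertex. For $b\in\{0,1\}^T$, let $F(b)$ be the total weight of the configurations with $\sigma_T=b$. We call $F$ a \emph{boundary function}.
\end{definition}

If we fix some of the arguments of a boundary function, we get a boundary function of the others. Indeed, a terminal with a fixed spin can be deleted and its edge weight absorbed into the weight of its neighbor.

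\subsection{Approximation of the partition function: statements}

We begin with the most familiar special case.

\begin{theorem}\label{Theorem_simple}
There is a deterministic algorithm which, given a planar bipartite graph with $n\ge2$ vertices, computes an $\exp(-n^{3/7})$-approximation of the number of its independent sets in time $\exp(O(n^{3/7}\log^2 n))$.
\end{theorem}

By the encoding in the introduction, Theorem \ref{Theorem_simple} follows from the next statement.

\begin{theorem}\label{Theorem_general}
There is a deterministic algorithm with the following property. Its input is a ferromagnet with rational weights on a planar graph with $n\ge 2$ vertices, described by $L$ bits, and a number $\eps\in(0,1]$. It outputs an $\eps$-approximation of the partition function in time
\begin{equation}\label{eq_time}
\exp\Bigl(O\bigl(n^{3/7}\log^2 n+\log n\cdot\log\tfrac1\eps\bigr)\Bigr)\cdot L^{O(1)}.
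\end{equation}
\end{theorem}

\begin{example}
Theorem \ref{Theorem_general} applies to the planar Ising model with arbitrary nonnegative couplings and arbitrary local fields. It applies to the hard-core model on a planar bipartite graph with arbitrary fugacities. It also counts the order ideals of a poset with a planar cover graph, since each cover relation forbids one pair of unequal spins.
\end{example}

\begin{remark}
The ferromagnetic hypothesis cannot be dropped. For the hard-core model with fugacity $2^{n+3}$ on an arbitrary planar graph, knowing $Z$ within a factor $2$ determines the size of a maximum independent set. Under the Exponential Time Hypothesis this size cannot be found in time $2^{o(\sqrt n)}$, see \cite[Chapter 14]{Cyg}.
\end{remark}

\section{Splitting estimate}\label{Section_split}

\subsection{Statement of the splitting bound}

Let $T$ be a linearly ordered finite set. A \emph{split} of $T$ is a pair $(I,c)$, where $c\in\{0,1\}$ and $I$ is an interval of $T$ with $|T|/3\le |I|\le 2|T|/3$. We always denote $J=T\setminus I$. There are at most $2|T|^2$ splits. We approximate a boundary function by splitting its terminals repeatedly, until they fall into groups of size at most $s$.

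\begin{definition}\label{Def_plan}
Fix an integer $s\ge 6$. We define recursively a \emph{plan} $\pi$ for $T$, its \emph{bags}, and a function $F^\pi$ for each $F:\{0,1\}^T\to(0,\infty)$.

If $|T|\le s$, there is one plan; its only bag is $T$, and $F^\pi=F$. If $|T|>s$, a plan consists of a split $(I,c)$ of $T$, a plan $\pi'$ for $I$, and a plan $\pi''$ for $J$. Its bags are those of $\pi'$ and $\pi''$, and
$$
F^\pi(b)=\frac{(F')^{\pi'}(b_I)\,(F'')^{\pi''}(b_J)}{F(c_T)},\qquad\text{where}\quad F'=F(\,\cdot\,,c_J),\quad F''=F(c_I,\,\cdot\,).
$$
\end{definition}

Thus the bags partition $T$, and $F^\pi$ is a constant times a product of functions, one for each bag. If $\pi$ has $j$ splits, then $F^\pi(b)$ is a product of $j+1$ values of $F$ divided by a product of $j$ values of $F$.

\begin{prop}\label{Prop_plan}
Let $F$ be a boundary function with $k>s$ terminals and set $\ell=\lfloor 3k/s\rfloor$. Every plan has at most $\ell$ bags, there are at most $(2k^2)^\ell$ plans, and for every $b\in\{0,1\}^T$,
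\begin{equation}\label{eq_plan}
\max_\pi F^\pi(b)\le F(b)\le (2k^2)^{\ell}\max_\pi F^\pi(b).
\end{equation}
\end{prop}

The constants in \eqref{eq_plan} do not depend on the weights or on the number of interior vertices. The bound comes from the corresponding statement for one split.

\begin{prop}\label{Prop_split}
Let $F$ be a boundary function with $k\ge6$ terminals. For every $b\in\{0,1\}^T$,
$$
\max_{(I,c)}\frac{F(b_I,c_J)\,F(c_I,b_J)}{F(c_T)}\le F(b)\le 2k^2\max_{(I,c)}\frac{F(b_I,c_J)\,F(c_I,b_J)}{F(c_T)},
$$
where the maxima are over all splits.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Prop_plan} assuming Proposition \ref{Prop_split}]
Each bag arises by splitting a set with more than $s$ elements, so it has more than $s/3$ elements. Hence there are at most $\ell$ bags and fewer than $\ell$ splits. Listing the splits in depth-first order, we have at most $2k^2$ choices for each, which bounds the number of plans. The functions $F'$ and $F''$ of Definition \ref{Def_plan} are again boundary functions. Therefore both inequalities in \eqref{eq_plan} follow by applying Proposition \ref{Prop_split} at each split.
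\end{proof}

\begin{remark}
Planarity is essential here. Let $4$ divide $k$, and join terminal $j$ to terminal $j+k/2$ by a strong coupling, for each $j\le k/2$. Let $b$ alternate between $0$ and $1$. Every split separates order $k$ pairs of each spin, and the ratio in Proposition \ref{Prop_split} is exponentially smaller than $F(b)$.
\end{remark}

\subsection{Exchange of clusters}

Fix a ferromagnet as in Definition \ref{Def_boundary}. A \emph{cluster} of a configuration is a maximal connected set of vertices, terminals included, that all have the same spin. For a split $(I,c)$, let $\mathcal E(I,c)$ be the event that no cluster of spin $1-c$ contains both a terminal of $I$ and a terminal of $J$. Let $F(b;I,c)$ be the total weight of the configurations in $\mathcal E(I,c)$ with $\sigma_T=b$.

The left side of the next inequality counts pairs of configurations, the second of which has constant boundary spins. The lemma says that on $\mathcal E(I,c)$ the two can trade their boundary spins on $I$ without loss of total weight.

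\begin{lemma}\label{Lemma_exchange}
For every split $(I,c)$ and every $b$,
$$
F(b;I,c)\,F(c_T)\le F(b_I,c_J)\,F(c_I,b_J)\le F(b)\,F(c_T).
$$
\end{lemma}

\begin{proof}
Reversing all spins preserves \eqref{eq_ferro}, so we may assume $c=0$. The join and the meet of $(b_I,0_J)$ and $(0_I,b_J)$ are $b$ and $0_T$. The second inequality therefore follows from the first part of Lemma \ref{Lemma_FKG}.

For the first inequality, let $\mu_0$ and $\mu_1$ be the laws of the interior spins when the terminals are fixed to $0_T$ and to $(b_I,0_J)$, respectively. Let $u_j$ be the neighbor of terminal $j$, and let $\psi_j(\sigma_{u_j},\sigma_j)$ be the weight of the edge between them. Set
$$
h(\sigma)=\prod_{j\in J:\ b_j=1}\frac{\psi_j(\sigma_{u_j},1)}{\psi_j(\sigma_{u_j},0)}.
$$
This function is increasing by \eqref{eq_ferro}. Let $\mathcal E$ be the set of interior configurations which, together with $b$, belong to $\mathcal E(I,0)$. Then
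\begin{equation}\label{eq_ratios}
F(b;I,0)=F(b_I,0_J)\,\E_{\mu_1}[h\,\mathbf 1_{\mathcal E}],\qquad F(0_I,b_J)=F(0_T)\,\E_{\mu_0}[h].
\end{equation}

Sample $\sigma$ from $\mu_1$, and let $U=\{u_j: j\in I,\ b_j=1\}$. Let $C$ be the set of interior vertices that are joined to $U$ by a path of interior vertices, all of spin $1$. Let $D$ consist of $U$, of $C$, and of the interior neighbors of $C$. Finally, let $\sigma^\circ$ be obtained from $\sigma$ by resetting the spins in $C$ to $0$.

Conditioning on $C$ amounts to prescribing spin $1$ on $C$ and spin $0$ on $D\setminus C$. An interior vertex outside $D$ is adjacent neither to $C$ nor to a terminal of $I$ with spin $1$. All its neighbors with prescribed spins therefore have spin $0$. It follows that, given $C$, the law of $\sigma^\circ$ is $\mu_0(\,\cdot\mid\sigma_D=0_D)$.

On $\mathcal E$ the set $C$ contains no vertex $u_j$ with $j\in J$ and $b_j=1$, so that $h(\sigma)=h(\sigma^\circ)$. The second part of Lemma \ref{Lemma_FKG} now gives
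$$
\E_{\mu_1}[h\,\mathbf 1_{\mathcal E}]\le \E_{\mu_1}[h(\sigma^\circ)]\le \E_{\mu_0}[h].
$$
Together with \eqref{eq_ratios}, this proves the first inequality.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_split}}

It remains to check that a suitable split always exists.

\begin{lemma}\label{Lemma_chord}
If $k\ge6$, then every configuration belongs to $\mathcal E(I,c)$ for some split $(I,c)$.
\end{lemma}

\begin{proof}
Identify $T$ with $\{1,\dots,k\}$, and call the set of terminals of a cluster a \emph{block}. Clusters are disjoint connected subgraphs of the disc. Hence blocks do not cross: there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another.

Call an interval \emph{good} if it is a union of blocks, or if its two endpoints lie in the same block. At most one block meets both a good interval and its complement. Let $I=[x,y]$ be a shortest good interval with $|I|\ge k/3$; it exists because $T$ is good. Suppose that $|I|>2k/3$. In each of the following cases we find a shorter good interval with at least $k/3$ elements.
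\begin{enumerate}
\item The block of $x$ contains $y$ and some $z$ with $x<z<y$. Then $[x,z]$ and $[z,y]$ are good, and one of them has at least $|I|/2$ elements.
\item The block of $x$ contains $y$ and no such $z$. Then $[x+1,y-1]$ is a union of blocks, and $|I|-2\ge k/3$ because $k\ge 6$.
\item The block of $x$ does not contain $y$, so that $I$ is a union of blocks. Let $z$ be the largest element of the block of $x$. Then $[x,z]$ is good and $[z+1,y]$ is a union of blocks. One of them has at least $|I|/2$ elements.
\end{enumerate}
Thus $|I|\le 2k/3$. We take for $c$ the spin of the block that meets both $I$ and $J$, or any value if there is no such block.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_split}]
The lower bound on $F(b)$ is the second inequality of Lemma \ref{Lemma_exchange}. By Lemma \ref{Lemma_chord} we have $F(b)\le\sum_{(I,c)}F(b;I,c)$. The sum has at most $2k^2$ terms, and the first inequality of Lemma \ref{Lemma_exchange} bounds each of them.
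\end{proof}

\section{Expectations of local tests}\label{Section_tests}

\subsection{Statement of the estimate}

This section does not involve ferromagnetism. We consider a planar model in which the spins sit on edges and each vertex carries a function of few spins. We wish to compute the expectation of a product of bounded functions, each of which involves many more spins.

\begin{definition}\label{Def_layout}
Fix a constant $C_0\ge 1$ and let $t\ge 2$ be an integer. A \emph{$t$-layout} is a planar multigraph $H$ whose vertices, called \emph{bags}, are grouped into \emph{pieces}, and whose edges are divided into \emph{wires} and \emph{links}, such that the following hold.
\begin{enumerate}
\item Each wire joins bags of different pieces. Each link joins bags of the same piece, and the links make every piece connected.
\item Each bag meets at least one and at most $t^3$ wires.
\item Each piece has at most $C_0t^2$ bags and meets at most $C_0t^5$ wires.
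\item There are at most $C_0t^9$ wires in total.
\end{enumerate}
We write $\partial B$ and $\partial P$ for the sets of wires meeting a bag $B$ and a piece $P$.
\end{definition}

In this section constants may depend on $C_0$. The number $m$ of bags is $O(t^9)$, and
\begin{equation}\label{eq_degrees}
\sum_B|\partial B|^2\le t^3\sum_B|\partial B|=O(t^{12}).
\end{equation}

Suppose that each bag carries a function $g_B:\{0,1\}^{\partial B}\to[0,\infty)$, and that $\prod_B g_B(b_{\partial B})$ is not identically zero. Let $\mu$ be the probability measure on assignments $b$ of spins to the wires that is proportional to this product. Since the $g_B$ may vanish, measures of this form remain of this form when we condition on the spins of some wires. A \emph{test} on a piece $P$ is a function $f_P:\{0,1\}^{\partial P}\to[0,1]$.

\begin{prop}\label{Prop_tests}
Suppose we are given a $t$-layout, functions $g_B$, a set $\mathcal A$ of pieces, tests $f_P$ for $P\in\mathcal A$, and $\eta\in(0,1/2]$. Assume that all functions are given by tables of rational numbers with at most $L$ bits each. Then
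$$
\E_\mu\Bigl[\,\prod_{P\in\mathcal A}f_P(b_{\partial P})\Bigr]
$$
can be computed deterministically, with additive error at most $\eta$, in time
$$
\exp\Bigl(O\bigl(t^6\log^2t+\log t\cdot\log\tfrac1\eta\bigr)\Bigr)\cdot L^{O(1)}.
$$
\end{prop}

For comparison, there can be of order $t^4$ pieces with $t^5$ wires each, arranged in a square. An exact computation by separators then takes time exponential in $t^7$.

\subsection{Preliminary results}

We need the following version of the planar separator theorem, which allows costs on the vertices; see also \cite{GM}.

\begin{lemma}[\cite{Dji}]\label{Lemma_separator}
Let a planar graph with $\nu$ vertices have nonnegative vertex costs $\kappa(v)$. One can find in polynomial time a set of vertices of total cost $O\bigl((\sum_v\kappa(v)^2)^{1/2}\bigr)$ whose complement is a union of two sets, each with at most $2\nu/3$ vertices, that are not joined by an edge.
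\end{lemma}

The \emph{frontier} of a set $X$ of vertices is the set of those vertices of $X$ that have a neighbor outside $X$.

\begin{lemma}\label{Lemma_order}
Let a planar multigraph with $\nu\ge 2$ vertices have nonnegative vertex costs $\kappa(v)$, and set $W=\sum_v\kappa(v)^2$. One can order the vertices in polynomial time so that the frontier of every initial segment has cost $O(\sqrt W\log\nu)$.
\end{lemma}

\begin{proof}
List first the separator of Lemma \ref{Lemma_separator}, and then each of the two sides, ordered recursively. The recursion has depth $O(\log\nu)$. The frontier of an initial segment is contained in the union of the separators of the nested subgraphs that contain its last vertex.
\end{proof}

\begin{lemma}\label{Lemma_exact}
Consider a loopless planar multigraph with $\nu\ge2$ vertices and a spin on each edge. Let each vertex carry a rational function of the spins of its edges, with values of at most $L$ bits. Set $W=\sum_v\deg(v)^2$. The sum over all spins of the product of these functions can be computed exactly in time $\exp(O(\sqrt W\log\nu))\cdot(\nu L)^{O(1)}$.
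\end{lemma}

\begin{proof}
Apply Lemma \ref{Lemma_order} with $\kappa=\deg$. Then $O(\sqrt W\log \nu)$ edges leave each initial segment. We add the vertices one at a time, storing the partial sum for each assignment of spins to the leaving edges.
\end{proof}

In particular, by \eqref{eq_degrees}, the normalizing constant of $\mu$ and the probability of any partial assignment can be computed in time $\exp(O(t^6\log t))L^{O(1)}$.

The last ingredient is the greedy selection of \cite{Jon,Bar}. We include the proof because our inner products are known only approximately.

\begin{lemma}\label{Lemma_thin}
Let $p$ be a probability distribution on a finite set $\mathcal X$. For $x\in\mathcal X$, let $\phi_x$ be a $[0,1]$-valued function on a fixed probability space, and set $\bar\phi=\sum_xp(x)\phi_x$. Suppose that all $L^2$ inner products $\langle\phi_x,\phi_{x'}\rangle$ are known within $\frac1{16D}$, where $D\ge 1$ is an integer. Then, in a number of arithmetic operations polynomial in $|\mathcal X|$ and $D$, one can find $x_1,\dots,x_D\in\mathcal X$ with
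$$
\Bigl\|\frac1D\sum_{j=1}^D\phi_{x_j}-\bar\phi\Bigr\|\le\sqrt{\frac2D}.
$$
\end{lemma}

\begin{proof}
Put $u_x=\phi_x-\bar\phi$. Then $\|u_x\|\le1$, and we know each $\langle u_x,u_{x'}\rangle$ within $\frac1{4D}$. Suppose that $x_1,\dots,x_j$ have been chosen, with $0\le j<D$, and let $S_j=u_{x_1}+\dots+u_{x_j}$. We know each $\langle u_x,S_j\rangle$ within $\frac14$, and we let $x_{j+1}$ minimize the approximate value. Since $\sum_xp(x)\langle u_x,S_j\rangle=0$, some true value is nonpositive, and hence $\langle u_{x_{j+1}},S_j\rangle\le\frac12$. Therefore $\|S_{j+1}\|^2\le\|S_j\|^2+2$, and $\|S_D\|^2\le 2D$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_tests}}

Let $a=|\mathcal A|$; we may assume $a\ge1$. We first choose an order of the bags that is adapted to $\mathcal A$.

For an initial segment $B_1,\dots,B_i$ of an order, let $E_i$ be the set of wires meeting it. Let $Y_i\subset E_i$ be the set of wires with exactly one end in it. We call a piece of $\mathcal A$ \emph{finished} at time $i$ if all its bags are in the segment, \emph{untouched} if none of them are, and \emph{open} otherwise.

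\begin{lemma}\label{Lemma_sweep}
There is a constant $C_1\ge1$, independent of $a$, with the following property. One can order the bags in polynomial time so that, for every $i$, we have $|Y_i|\le C_1t^6\log t$ and at most $C_1t\sqrt a\,\log t$ pieces are open.
\end{lemma}

\begin{proof}
Let $\tau=\lceil t^5/\sqrt a\,\rceil$. Give a bag $B$ the cost $|\partial B|+\tau$ if its piece is in $\mathcal A$, and the cost $|\partial B|$ otherwise. There are $O(at^2)$ bags of the first kind, and $a\le m=O(t^9)$. Together with \eqref{eq_degrees}, this shows that the sum of the squared costs is
$$
O\bigl(t^{12}+at^2(t^{10}/a+1)\bigr)=O(t^{12}).
$$
Apply Lemma \ref{Lemma_order} to $H$, including its links. Every frontier has cost $O(t^6\log t)$. Each wire of $Y_i$ meets the frontier, which bounds $|Y_i|$. An open piece is connected by links, so it has a bag in the frontier, and this bag costs at least $t^5/\sqrt a$. This bounds the number of open pieces.
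\end{proof}

Set $a_*=(C_1t\log t)^2$, so that at most $\sqrt{aa_*}$ pieces are open at any time. The algorithm is recursive, and it distinguishes two cases.

\medskip

{\bf Case 1:} $a\le4a_*$. Contract each piece $P\in\mathcal A$ along its links to a single vertex, and let this vertex carry the function $f_P\prod_{B\in P}g_B$. Delete the remaining links. The resulting multigraph is planar and loopless. Its sum of squared degrees is $O(t^{12}+at^{10})=O(t^{12}\log^2t)$. By Lemma \ref{Lemma_exact} we find the expectation exactly in time $\exp(O(t^6\log^2t))L^{O(1)}$.

\medskip

{\bf Case 2:} $a>4a_*$. Order the bags as in Lemma \ref{Lemma_sweep} and set $D=\lceil 2m^2/\eta^2\rceil$. For an assignment $x\in\{0,1\}^{E_i}$ of positive $\mu$-probability, define
$$
V_i(x)=\E_\mu\Bigl[\,\prod_{P\in\mathcal A}f_P\ \Big|\ b_{E_i}=x\Bigr].
$$
Thus $V_0$ is the number we want, while $V_m(x)=\prod_{P\in\mathcal A}f_P(x_{\partial P})$ is explicit. We construct probability distributions $p_0,\dots,p_m$, where $p_i$ is supported on at most $D\,2^{|Y_i|}$ such assignments, so that
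\begin{equation}\label{eq_invariant}
\Bigl|\sum_xp_i(x)V_i(x)-V_0\Bigr|\le\frac{i\eta}m.
\end{equation}
The output is $\sum_xp_m(x)V_m(x)$. We let $p_0$ be the point mass on the empty assignment, and we pass from $p_{i-1}$ to $p_i$ in two steps.

First, we extend each $x$ in the support of $p_{i-1}$ by all assignments $u$ to $E_i\setminus E_{i-1}$. There are at most $2^{t^3}$ of them. We set $p'(x,u)=p_{i-1}(x)\,\mu(u\mid x)$, computing the conditional probabilities by Lemma \ref{Lemma_exact}. The average of $V_i$ under $p'$ equals the average of $V_{i-1}$ under $p_{i-1}$.

Second, we thin $p'$, treating separately each value $y$ that it gives to the wires of $Y_i$. Let $z$ denote the spins of the wires outside $E_i$. They enter only the functions $g_{B_j}$ with $j>i$, and the wires of $E_i$ that enter these functions belong to $Y_i$. Hence the conditional law of $z$ given $b_{E_i}=x$ depends only on $y=x_{Y_i}$; denote it by $\nu_y$. For the same reason, the test on an untouched piece depends only on $y$ and $z$. For $x$ with $x_{Y_i}=y$ we can therefore write
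\begin{equation}\label{eq_inner}
V_i(x)=\langle\phi_x,h_y\rangle_{L^2(\nu_y)},
\end{equation}
where
$$
\phi_x(z)=\prod_{P\text{ finished}}f_P(x)\prod_{P\text{ open}}f_P(x,z),\qquad h_y(z)=\prod_{P\text{ untouched}}f_P(y,z).
$$
Both functions take values in $[0,1]$. If $x$ and $x'$ both restrict to $y$, then
\begin{equation}\label{eq_gram}
\langle\phi_x,\phi_{x'}\rangle=\prod_{P\text{ finished}}f_P(x)f_P(x')\cdot\E_{\nu_y}\Bigl[\,\prod_{P\text{ open}}f_P(x,z)f_P(x',z)\Bigr].
\end{equation}
The expectation in \eqref{eq_gram} is an instance of our problem on the same layout. Its measure is $\mu$ conditioned on $b_{E_i}=x$. Its tests are the functions $f_P(x,\cdot)f_P(x',\cdot)$ on the open pieces, of which there are at most $\sqrt{aa_*}$. We compute it recursively, with additive error $\frac1{16D}$, for all such pairs $x,x'$ in the support of $p'$.

Now apply Lemma \ref{Lemma_thin} to the distribution $p'(\,\cdot\mid y)$. Define $p_i$ by distributing the mass $p'(y)$ equally among the $D$ selected points, counted with multiplicity. Since $\|h_y\|\le1$, formula \eqref{eq_inner} and the Cauchy--Schwarz inequality show that the conditional average of $V_i$ changes by at most $\sqrt{2/D}\le\eta/m$. Averaging over $y$ gives \eqref{eq_invariant}.

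\medskip

It remains to bound the running time. Each level of the recursion at least halves $\log(a/a_*)$. This quantity starts at $O(\log t)$, and Case 1 applies once it is at most $2$. Hence the depth $d$ satisfies $2^d=O(\log t)$.

Let $\eta_j$ be the accuracy required at depth $j$. Then $\eta_{j+1}\ge\eta_j^2/(48m^2)$, so that
$$
\log\tfrac1{\eta_j}\le2^j\bigl(\log\tfrac1\eta+O(\log t)\bigr).
$$
In a call at depth $j$, each distribution $p'$ is supported on at most $\exp(O(t^6\log t+\log\frac1{\eta_j}))$ points. The number of recursive calls it makes and the number of its own operations obey a bound of the same form. Multiplying over $j\le d$ and including the cost of Case 1, we get
$$
\exp\Bigl(O\bigl(d\,t^6\log t+2^d(\log\tfrac1\eta+\log t)+t^6\log^2t\bigr)\Bigr)
$$
operations, as required.

Finally, the lengths of the numbers stay under control. The entries of the tests at depth $j$ have $O(2^jL)$ bits. Both steps preserve the property that the spins on $Y_i$ have their $\mu$-distribution, so $p_i(x)$ is an integer multiple of $\mu(y)/D$. The answers of the recursive calls are used only to decide which points are selected. Thus exact arithmetic fits within the stated time, and Proposition \ref{Prop_tests} is proved.

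\section{Approximation of the partition function: proof}

\subsection{Division into pieces}

By a \emph{network} we mean a planar graph $G$ of maximum degree at most $3$, together with a positive ferromagnet on the graph obtained by subdividing each edge of $G$ once. The midpoints of the edges have vertex weight $1$. So a network has a spin on each vertex and on each edge of $G$. Appendix \ref{Appendix} reduces Theorem \ref{Theorem_general} to the case of networks.

For a set $P$ of vertices of $G$, let $\partial P$ be the set of edges with exactly one end in $P$. For $b\in\{0,1\}^{\partial P}$, let $F_P(b)$ be the product of the weights at the vertices of $P$ and on their half-edges, summed over the spins of these vertices and of the edges between them. Then $F_P(b)$ is itself the partition function of a network on $P$: the spins $b$ only modify the vertex weights. For any partition of the vertices into sets $P$,
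\begin{equation}\label{eq_glue}
Z=\sum_b\prod_PF_P(b_{\partial P}),
\end{equation}
where $b$ runs over the assignments to the \emph{cut edges}, that is, the edges joining different sets.

To choose the partition we use the following result.

\begin{lemma}[\cite{Fre}]\label{Lemma_Fre}
Given a planar graph with $\nu$ vertices and maximum degree at most $3$, and given $2\le r\le\nu$, one can partition its edges in polynomial time into $O(\nu/r)$ regions. Each region has at most $r$ vertices, of which $O(\sqrt r)$ are shared with other regions.
\end{lemma}

\begin{lemma}\label{Lemma_pieces}
Let $G$ be a connected planar graph of maximum degree at most $3$ with $\nu$ vertices, where $2t^{10}<\nu\le t^{14}$. One can partition its vertices in polynomial time into sets of size at most $\nu/2$, so that one of the following holds.
\begin{enumerate}
\item[(a)] There are $O(t^5)$ cut edges.
\item[(b)] There are $O(t^9)$ cut edges. For each set $P$ we have $|\partial P|=O(t^5)$, and both $P$ and its complement are connected.
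\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lemma_Fre} with $r=t^{10}$. Call a \emph{cell} either a single shared vertex or a connected component of the graph with the shared vertices removed. Each cell $R$ is connected, has at most $t^{10}$ vertices, and satisfies $|\partial R|=O(t^5)$. The number of edges between different cells is $O(\nu/t^5)=O(t^9)$.

Suppose that, for some cell $R$, all components of $G-R$ have at most $\nu/2$ vertices. Then $R$ and these components satisfy (a).

Otherwise, each $G-R$ has a unique component $K_R$ with more than $\nu/2$ vertices. Let $R^+$ be the complement of $K_R$. It is connected, and $\partial R^+\subset\partial R$. We claim that any two sets $R^+$ and $Q^+$ are nested or disjoint. Indeed, a cell $Q\ne R$ lies in a single component of $G-R$. If this component is not $K_R$, then $K_R\cup R$ is a connected set that avoids $Q$ and has more than $\nu/2$ vertices. It is therefore contained in $K_Q$, and $Q^+\subset R^+$. The same applies with $Q$ and $R$ interchanged. In the remaining case $Q\subset K_R$ and $R\subset K_Q$. Then $R^+$ is connected, avoids $Q$, and contains $R$, so that $R^+\subset K_Q$. This proves the claim, and the maximal sets $R^+$ satisfy (b).
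\end{proof}

In case (b), draw $G$ on the sphere. The complement of a set $P$ is connected, so it lies in one face of the subgraph induced by $P$. A thin neighborhood of the complement of this face is a closed disc. It contains the induced subgraph and an initial segment of each edge of $\partial P$, and nothing else. For different sets $P$ these discs can be taken disjoint. Placing the terminals where the cut edges cross the boundary circle, we see that each $F_P$ is a boundary function.

\subsection{Proof of Theorem \ref{Theorem_general}}

Let $n\ge 2$ now be the number of vertices of the given network, and set $t=\max(2,\lceil n^{1/14}\rceil)$. We keep $n$ and $t$ fixed. We describe a recursive procedure that computes an $\eps$-approximation for any network with $\nu\le n$ vertices.

If $\nu\le2t^{10}$, we sum out the spin of each vertex and apply Lemma \ref{Lemma_exact}, which takes time $\exp(O(t^5\log t))L^{O(1)}$. If $G$ is disconnected, we multiply $\frac\eps n$-approximations for its components. Otherwise we take the partition of Lemma \ref{Lemma_pieces}. For every $P$ and every $b\in\{0,1\}^{\partial P}$ we recursively compute an $\frac\eps{4n}$-approximation $\widetilde F_P(b)$ of $F_P(b)$. By \eqref{eq_glue},
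$$
\widetilde Z=\sum_b\prod_P\widetilde F_P(b_{\partial P})
$$
is an $\frac\eps4$-approximation of $Z$. It suffices to find $\widetilde Z$ with error at most $\frac\eps8\widetilde Z$. We then round the result, changing it by a factor at most $e^{\eps/4}$, so that its length is polynomial in $L$ and $\log\frac1\eps$.

In case (a) we compute $\widetilde Z$ by summing its $2^{O(t^5)}$ terms. Assume from now on that we are in case (b), and refer to the sets $P$ as pieces. We use plans for the sets $\partial P$, ordered along the boundaries of the discs, with $s=t^3$. Write $k_P=|\partial P|$ and put
$$
\rho_P=\begin{cases}(32k_P^2)^{\lfloor3k_P/s\rfloor},&k_P>s,\\ 1,&k_P\le s,\end{cases}\qquad\qquad\rho=\prod_P\rho_P.
$$
Since $\sum_Pk_P=O(t^9)$, we have $\log\rho=O(t^6\log t)$. We need two claims.

\smallskip

\noindent{\bf Claim I:} There are at most $\rho_P$ plans for $\partial P$, and for every $b$,
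\begin{equation}\label{eq_claim}
\rho_P^{-1}\max_\pi\widetilde F_P^\pi(b)\le\widetilde F_P(b)\le\rho_P\max_\pi\widetilde F_P^\pi(b).
\end{equation}

\noindent{\bf Claim II:} Choose one plan for each piece. Then the bags of these plans are the vertices of a $t$-layout, with an absolute constant $C_0$, whose wires are the cut edges.

\smallskip

Claim I is trivial if $k_P\le s$. Otherwise, note that $\widetilde F_P$ is within a factor $2$ of $F_P$. If $\pi$ has $j\ge1$ splits, then $\widetilde F_P^\pi/\widetilde F_P$ is within a factor $2^{2j+2}\le16^j$ of $F_P^\pi/F_P$. The claim now follows from Proposition \ref{Prop_plan}.

For Claim II we erase the interior of the disc of each piece and perform the splits one by one. For a split $(I,c)$ of a set of terminals, we draw a chord inside the region containing that set. It runs from a point of the circle just before the first terminal of $I$ to a point just after the last one. The chords are disjoint, and they cut the disc into regions, one for each bag. We place a vertex in each region and join it to the terminals of its bag. We also draw a link across each chord. The result is a planar multigraph in which the links of each piece form a tree. The numerical conditions of Definition \ref{Def_layout} follow from Lemma \ref{Lemma_pieces} and from the bound on the number of bags in Proposition \ref{Prop_plan}.

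We can now express $\widetilde Z$ through expectations of tests. For each $b\in\{0,1\}^{\partial P}$, let $\pi_P(b)$ be the plan that maximizes $\widetilde F_P^\pi(b)$, with ties broken in a fixed way. For a plan $\pi$ define
$$
f_P^\pi(b)=\mathbf 1_{\{\pi_P(b)=\pi\}}\,\frac{\widetilde F_P(b)}{\rho_P\,\widetilde F_P^\pi(b)}.
$$
By \eqref{eq_claim}, this is a test. Moreover, $\widetilde F_P=\rho_P\sum_\pi\widetilde F_P^\pi f_P^\pi$.

Let $\Pi=(\Pi_P)$ be a choice of one plan for each piece. The product $\prod_P\widetilde F_P^{\Pi_P}(b_{\partial P})$ factors over the bags of the layout of Claim II. Let $Z_\Pi$ be its sum over $b$, and let $\mu_\Pi$ be the corresponding probability measure. Then
\begin{equation}\label{eq_final}
\widetilde Z=\rho\sum_\Pi Z_\Pi\;\E_{\mu_\Pi}\Bigl[\,\prod_Pf_P^{\Pi_P}(b_{\partial P})\Bigr].
\end{equation}
By Claim I the sum has at most $\rho$ terms, and $Z_\Pi\le\rho\widetilde Z$ for each of them. We compute every $Z_\Pi$ exactly, using Lemma \ref{Lemma_exact} and \eqref{eq_degrees}. We compute every expectation by Proposition \ref{Prop_tests}, with $\eta=\eps/(8\rho^3)$. The total error in \eqref{eq_final} is then at most $\rho^3\eta\widetilde Z=\frac\eps8\widetilde Z$, as required.

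Let us add up the running time. The tables of the functions $\widetilde F_P^\pi$ and $f_P^\pi$ have $2^{O(t^5)}$ entries, and $\log\frac1\eta=O(t^6\log t+\log\frac1\eps)$. Hence one call of the procedure, excluding its recursive calls, takes time
$$
\exp\Bigl(O\bigl(t^6\log^2t+\log t\cdot\log\tfrac1\eps\bigr)\Bigr)\cdot L^{O(1)}.
$$
The number of vertices is halved at least once in every two levels of the recursion, so the depth is $O(\log n)$. Each call makes at most $n\,2^{O(t^5)}$ further calls, and therefore there are $\exp(O(t^5\log n))$ calls in all. Along the recursion $\log\frac1\eps$ increases by $O(\log^2n)$, and each vertex weight absorbs at most three edge weights. Since $t^6=O(n^{3/7})$, the total time is bounded by \eqref{eq_time}. This completes the proof of Theorem \ref{Theorem_general}.

\appendix

\section{Reduction to networks}\label{Appendix}

Here we remove the vertices of large degree and the zero weights.

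\begin{lemma}
Given a ferromagnet as in Theorem \ref{Theorem_general} and $\eps\in(0,1]$, one can construct a network with $O(n)$ vertices whose partition function is an $\frac\eps2$-approximation of $Z$. The construction takes time polynomial in $L$ and $\log\frac1\eps$.
\end{lemma}

\begin{proof}
Fix a planar drawing. Replace each vertex $v$ of degree $d\ge1$ by a path with $d$ vertices, and attach the edges at $v$ to these vertices in their cyclic order. The new graph is planar, has maximum degree at most $3$, and has $O(n)$ vertices. Give the weight $\lambda_v$ to one vertex of the path and the weight $1$ to the others.

Subdivide every edge. On both halves of each path edge put the equality constraint, whose value is $1$ on equal spins and $0$ on unequal spins. For an original edge $e$, put the equality constraint on one half and $\psi_e$ on the other. The partition function is unchanged.

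Now replace every zero value of an edge weight by $\delta\in(0,1)$. The original nonzero weights lie in $[2^{-L},2^L]$, and zeros occur only on unequal spins. Hence \eqref{eq_ferro} still holds if $\delta\le2^{-3L}$. The configurations that had weight zero acquire a total weight of at most $\delta\,2^{O(nL)}$. On the other hand, the configuration with all spins $0$ shows that $Z\ge2^{-O(nL)}$. It suffices to take for $\delta$ the largest power of two below $\eps\,2^{-CnL}$, where $C$ is a large absolute constant.
\end{proof}

An $\frac\eps2$-approximation for this network is an $\eps$-approximation of $Z$. The growth of the input length by a factor polynomial in $L$ and $\log\frac1\eps$ does not affect \eqref{eq_time}.

\end{document}
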